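\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}

\title{Frequently hypercyclic entire curves of slow growth:\\
a short proof by an infinite product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Guo and Xie proved that there is an entire curve $h\colon\C\to\PP^m$
with $T_h(r)\le\varepsilon r$ which is frequently hypercyclic for every
translation along countably many prescribed rays. We give a short,
self-contained proof. The homogeneous coordinates of $h$ are explicit even
infinite products. The growth bound follows in one line from Euler's product
for $\cosh$, and all step lengths are handled at once by the pigeonhole
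principle.
\end{abstract}

\section{Introduction}

Let $\mathcal H(\C,\PP^m)$ be the space of entire curves in $\PP^m$ with the
compact-open topology, and let $\T_ah=h(\,\cdot+a)$. Following Bayart and
Grivaux~\cite{BG}, a curve $h$ is \emph{frequently hypercyclic} for $\T_a$ if
\[
\liminf_{N\to\infty}\frac1N\,\#\{1\le n\le N:\ \T_a^nh\in U\}>0
\]
for every nonempty open set $U\subset\mathcal H(\C,\PP^m)$. The
characteristic function of $h$ is
\[
T_h(r)=\int_0^r\frac{dt}{t}\int_{|z|<t}h^*\omega_{\mathrm{FS}},
\]
where the Fubini--Study form gives area $1$ to a line. We prove the following
result of Chen, Guo and Xie.

\begin{theorem}[{\cite[Theorem 1.5]{CGX}}]
Let $m\ge1$, let $\varepsilon>0$, and let $E\subset[0,2\pi)$ be countable.
There is an entire curve $h\colon\C\to\PP^m$ with
\[
T_h(r)\le\varepsilon r\qquad\text{for all }r>0
\]
which is frequently hypercyclic for $\T_{Re^{i\theta}}$ for every $R>0$ and
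every $\theta\in E$.
\end{theorem}

\paragraph{Previous work.}
Blasco, Bonilla and Grosse-Erdmann~\cite{BBG} constructed entire functions of
arbitrarily small exponential type that are frequently hypercyclic for one
given translation. Chen, Huynh and Xie~\cite{CHX} found the optimal growth of
curves in $\PP^m$ that are hypercyclic in countably many directions. The
theorem above is sharp: frequent hypercyclicity forces at least linear growth,
and linear growth allows only countably many directions
\cite[Propositions 2.1 and 1.6]{CGX}.

The only earlier proof I know is the original one. It takes
$h=[1:h_1:\dots:h_m]$, where each $h_j$ is a series of translated rational
functions, and it has four parts.
\begin{enumerate}
\item The translations come from a doubly indexed family of separated sets of
positive lower density \cite[Lemma 3.1]{CGX}.
\item The series is estimated both outside and inside a family of discs,
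using a three-part distance estimate
\cite[Propositions 3.6, 4.1, 4.2]{CGX}.
\item The growth is bounded through the First Main Theorem. This takes a pole
count, a proximity estimate on circles that miss the discs, and a separate
argument for the other circles \cite[Proposition 4.4, Claim 4.5]{CGX}. A
rescaling then gives the constant $\varepsilon$.
\item The passage from one step length to all $R>0$ is quoted from
\cite[Lemma 4.1]{GX}.
\end{enumerate}

\paragraph{What is new.}
The contribution of this note is the proof, which rests on two changes.

First, we \emph{multiply} polynomial models in homogeneous coordinates,
pairing each with its mirror image under $z\mapsto-z$. Each coordinate $F_j$
is then a constant times a product of factors $1-z^2/\zeta^2$, and comparison
with Euler's product gives
\[
|F_j(z)|\le|F_j(0)|\,e^{\varepsilon|z|}\qquad(z\in\C).
\]
The same comparison proves convergence. It replaces all of part 3 and the
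estimate outside the discs in part 2. One short error estimate remains.

Second, we place the copies of each model along long runs of
\emph{consecutive multiples of one integer} $L$. For any $R>0$, the integers
$n$ for which $nR$ is close to $L\Z$ have bounded gaps. One count therefore
gives positive lower density for every $R$, and the lemmas in parts 1 and 4
are not needed.

Several ideas are borrowed. From \cite{CHX,CGX} we keep the plan of planting
rational models at radially separated points of the rays. The intervals in
Step~2 below are an explicit variant of those in \cite[Proposition 3.2]{CGX}.
Obtaining universality by multiplication goes back to Heins's universal
Blaschke product~\cite{H}. Rotations of the circle were used to change the
step length by Costakis and Sambarino~\cite{CS}; see also~\cite{CMP}.

\paragraph{Classical facts used.}
Every entire curve is $[G]$ for some entire map
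$G\colon\C\to\C^{m+1}\setminus\{0\}$, and Jensen's formula gives
\[
T_{[G]}(r)=\frac1{2\pi}\int_0^{2\pi}\log\|G(re^{it})\|\,dt-\log\|G(0)\|,
\]
where $\|\cdot\|$ is the Euclidean norm (see \cite[Chapter 2]{NW}). An entire
map $F\colon\C\to\C^{m+1}$ with $F(0)\ne0$ factors as $F=\varphi G$, with $G$
as above and $\varphi$ an entire function with $\varphi(0)=1$. We put
$[F]=[G]$. The circular means of $\log|\varphi|$ are nonnegative, so
\begin{equation}\label{jensen}
T_{[F]}(r)\le\max_{|z|=r}\,\log\frac{\|F(z)\|}{\|F(0)\|}.
\end{equation}
We also use the inequality
$\bigl|\prod(1+x_i)-1\bigr|\le\exp\bigl(\sum|x_i|\bigr)-1$ and Euler's product
\begin{equation}\label{euler}
\prod_{n\ge1}\Bigl(1+\frac{x^2}{(n-\frac12)^2}\Bigr)=\cosh\pi x\le e^{\pi x}
\qquad(x\ge0).
\end{equation}

\section{Proof of the theorem}

We may assume that $E\neq\emptyset$. The index $j$ always runs over
$0,\dots,m$.

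\subsection*{Step 1. Models}

A \emph{model} of degree $d\ge3$ is a polynomial map $\C\to\C^{m+1}$ of the
form
\[
P(w)=(w^d,\dots,w^d)+p(w),
\]
where $p$ has degree at most $d-3$ and coefficients in $\mathbb Q(i)^{m+1}$.
There are countably many models. Their positive multiples are dense among
entire maps $\C\to\C^{m+1}$. Indeed, the polynomial maps $p$ over
$\mathbb Q(i)$ are dense, and
$\frac1N\bigl((w^d,\dots,w^d)+Np(w)\bigr)\to p(w)$ locally uniformly as the
integer $N$ tends to infinity.

Let $(P_k,u_k)_{k\ge1}$ be a list of all pairs $(P,e^{i\theta})$, with $P$ a
model and $\theta\in E$, in which each pair occurs infinitely often. Let $d_k$
be the degree of $P_k=(P_{k,0},\dots,P_{k,m})$, and put
\[
g_{k,j}(w)=P_{k,j}(w)/w^{d_k}=1+O(w^{-3})\qquad(w\to\infty).
\]
Choose integers $L_k\ge4$ so large that
\begin{gather}
|g_{k,j}(w)-1|\le|w|^{-2}\quad\text{for }|w|\ge L_k/2,\label{decay}\\
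\pi\sum_{k\ge1}d_k/L_k\le\varepsilon.\label{budget}
\end{gather}
By \eqref{decay}, every zero $\zeta$ of $P_{k,j}$ satisfies $|\zeta|<L_k/2$.
By \eqref{budget}, $L_k\to\infty$.

\subsection*{Step 2. Centres}

The open intervals
\[
I_{k,\nu}=\bigl(2^\nu+2^{\nu-k},\ 2^\nu+2^{\nu-k+1}\bigr)
\subset(2^\nu,2^{\nu+1}),\qquad k,\nu\ge1,
\]
are pairwise disjoint. Define the sets of \emph{centres}
\[
B_k=\bigl\{tu_k:\ t\in L_k\Z,\ \ [t-L_k,t+L_k]\subset I_{k,\nu}
\text{ for some }\nu\bigr\}.
\]
These sets are disjoint, and the moduli of centres are positive integers.
Distinct centres $a\in B_k$ and $b\in B_l$ satisfy
\begin{equation}\label{sep}
\bigl||a|-|b|\bigr|\ge\max(L_k,L_l).
\end{equation}
For $k=l$ this holds because $|a|$ and $|b|$ are distinct multiples of $L_k$.
For $k\ne l$ it holds because the intervals are disjoint.

\subsection*{Step 3. The curve and its growth}

We take $h=[F_0:\dots:F_m]$, where
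\begin{equation}\label{def}
F_j(z)=\prod_{l\ge1}\ \prod_{b\in B_l}
\frac{P_{l,j}(z-b)\,P_{l,j}(-z-b)}{b^{2d_l}}.
\end{equation}
Let $\zeta$ run over the $d_l$ zeros of the monic polynomial $P_{l,j}$, with
multiplicity. The factor belonging to $b$ equals
\[
\prod_\zeta\frac{(b+\zeta)^2-z^2}{b^2}
=g_{l,j}(-b)^2\prod_\zeta\Bigl(1-\frac{z^2}{(b+\zeta)^2}\Bigr).
\]
We have $|g_{l,j}(-b)-1|\le|b|^{-2}<1$, and the $|b|$ are distinct integers.
So the product of the constants $g_{l,j}(-b)^2$ converges absolutely to a
nonzero number. If $|b|=nL_l$, then $|b+\zeta|\ge(n-\frac12)L_l$. Hence
\eqref{euler} and \eqref{budget} give, for every $r\ge0$,
\begin{equation}\label{growth}
\prod_{l\ge1}\prod_{b\in B_l}\prod_\zeta
\Bigl(1+\frac{r^2}{|b+\zeta|^2}\Bigr)
\le\prod_{l\ge1}\Bigl(\cosh\frac{\pi r}{L_l}\Bigr)^{d_l}
\le e^{\varepsilon r}.
\end{equation}
Thus \eqref{def} converges absolutely and locally uniformly to an entire
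function with $F_j(0)\ne0$ and $|F_j(z)|\le|F_j(0)|e^{\varepsilon|z|}$. By
\eqref{jensen},
\[
T_h(r)\le\varepsilon r\qquad\text{for all }r>0.
\]

\subsection*{Step 4. The curve near a centre}

The factor belonging to $b$ in \eqref{def} also equals
\[
(1-z^2/b^2)^{d_l}\,g_{l,j}(z-b)\,g_{l,j}(-z-b).
\]
The product $Q(z)=\prod_l\prod_{b\in B_l}(1-z^2/b^2)^{d_l}$ converges, by
\eqref{growth} with every $\zeta$ replaced by $0$. Fix $a\in B_k$ and let
$z=a+w$ with $|w|<L_k/2$. Then
\begin{equation}\label{local}
F_j(a+w)=\frac{Q(a+w)}{w^{d_k}}\;P_{k,j}(w)\,\psi_{a,j}(w),
\end{equation}
where
\[
\psi_{a,j}(w)=g_{k,j}(-z-a)\prod_{l\ge1}\ \prod_{b\in B_l\setminus\{a\}}
g_{l,j}(z-b)\,g_{l,j}(-z-b).
\]

To estimate this product, let $b\in B_l\setminus\{a\}$ and put
$s=\bigl||a|-|b|\bigr|$. By \eqref{sep}, $s$ is an integer with $s\ge L_k$, and
\[
|\pm z-b|\ge s-|w|\ge s/2\ge L_l/2 .
\]
So \eqref{decay} gives $|g_{l,j}(\pm z-b)-1|\le4/s^2$. Each value of $s$ comes
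from at most two centres, hence from at most four factors. For the remaining
factor we have $|z+a|\ge2|a|-|w|\ge L_k$. The distances of the factors of
$\psi_{a,j}$ from $1$ therefore add up to at most
$L_k^{-2}+16\sum_{s\ge L_k}s^{-2}\le22/L_k$. Consequently the product
converges absolutely, and
\begin{equation}\label{error}
|\psi_{a,j}(w)-1|\le e^{22/L_k}-1\qquad(a\in B_k,\ |w|<L_k/2).
\end{equation}

The same distance bounds show that $a$ is the only zero of $Q$ in the disc
$|z-a|<L_k/2$, and that it has order $d_k$. So the common factor
$Q(a+w)/w^{d_k}$ in \eqref{local} is holomorphic and zero-free, and it can be
dropped from homogeneous coordinates.

\subsection*{Step 5. Frequent hypercyclicity}

Fix $u=e^{i\theta}$ with $\theta\in E$, a number $R>0$, and a nonempty open
set $U\subset\mathcal H(\C,\PP^m)$. Take $[G]\in U$ with $G$ entire and
zero-free. There are $\rho>0$ and $0<\eta<\frac12\min_{|w|\le\rho}\|G(w)\|$
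such that $U$ contains every entire curve that has homogeneous coordinates
within $2\eta$ of $G$ on $|w|\le\rho$. Choose $\delta\in(0,1)$ such that
\[
\|G(w+\xi)-G(w)\|<\eta\qquad(|w|\le\rho,\ |\xi|<\delta).
\]

By Step 1 there are a model $P$ and $\lambda>0$ with
$\max_{|w|\le\rho+1}\|\lambda P(w)-G(w)\|<\eta$. The pair $(P,u)$ is listed
infinitely often and $L_k\to\infty$. By \eqref{error} we can therefore fix $k$
such that $(P_k,u_k)=(P,u)$, $L_k/2>\rho+1$, and
\[
\bigl\|\lambda\bigl(P_{k,j}(w)\psi_{a,j}(w)\bigr)_j-G(w)\bigr\|<\eta
\qquad(a\in B_k,\ |w|\le\rho+1).
\]
The last two displays and \eqref{local} give
\begin{equation}\label{visit}
h(\,\cdot+a+\xi)\in U\qquad\text{for all }a\in B_k\text{ and }|\xi|<\delta.
\end{equation}

It remains to count. The set $S=\{n\in\Z:\dist(nR,L_k\Z)<\delta\}$ has bounded
gaps. Indeed, by the pigeonhole principle some integer $q\ge1$ satisfies
$\beta:=\dist(qR,L_k\Z)<\delta$. If $\beta=0$, then $S\supset q\Z$. Otherwise
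the multiples of $qR$ go round the circle $\mathbb R/L_k\Z$ in equal steps of
length $\beta$, so among any $\lceil L_k/\beta\rceil$ consecutive ones there
is one within $\delta$ of $0$. Fix $M$ such that every real interval of length
$M$ meets $S$.

For large $N$, choose $\nu$ with $2^{\nu+1}\le NR<2^{\nu+2}$. The interval
$I_{k,\nu}$ lies in $(0,NR)$ and has length $2^{\nu-k}>NR/2^{k+2}$. Shorten it
by $L_k+1$ at each end, and call the result $J$. There are at least
$N/(2^{k+2}M)-O(1)$ integers $n\in S$ with $nR\in J$, and all of them lie in
$[1,N]$.

For each such $n$, take $t\in L_k\Z$ with $|nR-t|<\delta$. Then
$[t-L_k,t+L_k]\subset I_{k,\nu}$, so $tu\in B_k$. Applying \eqref{visit} with
$a=tu$ and $\xi=(nR-t)u$ gives $\T_{Ru}^nh\in U$. Hence
\[
\liminf_{N\to\infty}\frac1N\,\#\{1\le n\le N:\ \T_{Ru}^nh\in U\}
\ge\frac1{2^{k+2}M}>0 .
\]
Since $U$, $R>0$ and $\theta\in E$ were arbitrary, the theorem is proved.
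\qed

\end{document}
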